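\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\begin{document}
\title{Friable values of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{se:intro}
Let $f(t) = at^2+bt+c$ be a quadratic polynomial with integer coefficients whose discriminant $\Delta = b^2-4ac$ is not a square. Write $P^+(n)$ and $P^-(n)$ for the largest and the smallest prime factor of $n$, with $P^+(\pm 1) = 1$ and $P^-(\pm 1) = \infty$, so that
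$$
\Psi_f(x,y) = \#\{n \leq x : P^+(f(n)) \leq y\}
$$
counts the $y$-friable values of $f$.

In~\cite{Martin} Martin conjectures that $f(n)$ is friable as often as a random integer of the same size. In particular one expects that
\begin{equation}
\label{eq:conj}
\Psi_f(x,x^{\alpha}) \gg x
\end{equation}
for every fixed $\alpha > 0$. Bober, Fretwell, Martin and Wooley~\cite{BFMW} show that $P^+(f(n)) \leq n^{\alpha}$ holds infinitely often for every $\alpha > 0$, but the integers $n$ that they construct are very sparse. Dartyge, Martin and Tenenbaum~\cite{DMT} prove \eqref{eq:conj} for $\alpha > 1$.

To go below $\alpha = 1$ one has to understand divisors of $f(n)$ that are larger than $n$. Fix a smooth function $\psi \colon \R \to [0,1]$ supported in $[1,2]$, with $\psi_0 = \int \psi > 0$. Let $\rho(k)$ be the number of roots of $f$ modulo $k$, and set
$$
R(k) = \sum_{n :\, k \mid f(n)} \psi\Big(\frac nX\Big) - \frac{\rho(k)}{k} \psi_0 X.
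$$
Our first result gives cancellation in $R(k)$ for moduli as large as $X^{5/4-\varepsilon}$.

\begin{thm}
\label{th:bilinear}
Let $P > 2|a\Delta|$ and $P^4 \leq M \leq X$. For any complex numbers $\beta_p$ with $|\beta_p| \leq 1$, indexed by the primes,
$$
\sum_{M/2 < m \leq M} \Big| \sum_{P < p \leq 2P} \beta_p R(mp) \Big| \ll_{f,\psi} X \log X \bigg( \Big(\frac MX\Big)^{1/2} + \frac{1}{P^{1/2}} + \Big(\frac{P^4}{M}\Big)^{1/8} \bigg).
$$
\end{thm}

Iwaniec~\cite{Iwaniec78} reached moduli of size $X^{16/15-\varepsilon}$ for $t^2+1$, and de la Bret\`eche and Drappeau~\cite{BD} reached $X^{1+25/178-\varepsilon}$ for $t^2-D$; see also Merikoski~\cite{Merikoski}. For polynomials $at^2+h$ with $a,h$ positive and coprime and $h$ square-free, the exponent $5/4$ is due to Grimmelt and Merikoski~\cite[Theorem 1.5]{GM}, who allow more general coefficients and a wider range. They raise the question of positive discriminants. Theorem~\ref{th:bilinear} holds for both signs of $\Delta$, and we use it to prove the main theorem of the paper.

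\begin{thm}
\label{th:friable}
Let $f \in \Z[t]$ be a quadratic polynomial which is irreducible over $\Q$, and let
$$
\alpha > \frac{3}{4\sqrt e} = 0.4548\ldots.
$$
Then, for all sufficiently large $X$,
$$
\#\{X \leq n \leq 2X : P^+(f(n)) \leq X^{\alpha}\} \gg_{f,\alpha} X.
$$
In particular \eqref{eq:conj} holds for these $\alpha$.
\end{thm}

Thus for a positive proportion of $n$ all prime factors of $f(n)$ are smaller than $\sqrt n$. Earlier work has concentrated on $f(t) = t^2+1$. For this polynomial Dartyge~\cite{Dartyge} obtained the exponent $149/179$, and Harman reduced it to $4/5$ in~\cite{Harman08} and to $0.567$ in~\cite{Harman24}. The last value is the smallest that we know of in the literature for any irreducible quadratic. In Section~\ref{se:cor} we deduce a consequence for the arctangent relations studied by Todd~\cite{Todd}.

\begin{cor}
\label{cor:arctan}
For a set of integers $n$ of positive lower density, $\arctan(1/n)$ is a linear combination with integer coefficients of the numbers $\arctan(1/m)$ with $1 \leq m \leq n^{0.455}$.
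\end{cor}

A direct use of Theorem~\ref{th:bilinear} produces a friable divisor of $f(n)$ of size about $X^{5/4}$. It says nothing about the cofactor, and so it gives only $\alpha > 3/4$. We consider instead factorizations
\begin{equation}
\label{eq:split}
f(n) = s p p' u v,
\end{equation}
where $p, p'$ are primes a little below $X^{1/4}$ and $u, v$ are both close to $X^{3/4}$. Theorem~\ref{th:bilinear} lets us count these with an arbitrary condition on $u$, or with an arbitrary condition on $v$, though not with both. We find that each of $u$ and $v$ has a prime factor above $X^{\alpha}$ in a proportion about $\log(3/(4\alpha))$ of the factorizations. When this is less than $1/2$, a positive proportion of the factorizations must have both $u$ and $v$ friable. This way of gaining Vinogradov's factor $\sqrt e$ was used for shifted primes by Balog~\cite{Balog} and Friedlander~\cite{Friedlander}; see also~\cite{BBDT} for binary forms.

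To pass from factorizations to integers $n$ without losing powers of $\log X$, we require $u$ and $v$ to have no small prime factors, and we collect the small primes in the short variable $s$. The number of factorizations \eqref{eq:split} is then bounded, and it has a positive mean. A weight of this shape is used by Matom\"aki and Radziwi\l\l~\cite[Section 3]{MR}.

For Theorem~\ref{th:bilinear} we apply the dispersion method, as in~\cite{Iwaniec78}. It leads to counting matrices of $\mathrm{SL}_2(\Z)$ that send one given point of the projective line modulo $p_1p_2$ to another. As in~\cite{GM}, we bound the error by the number of small matrices that fix these points, and then average over the modulus. This is related to the counting argument of Sarnak and Xue~\cite{SX}; see also~\cite{KL}. By positivity we may use a radial weight on the matrices. Because of this the sign of $\Delta$ plays no role, and Selberg's bound $\lambda_1 \geq 3/16$ is the only deep input.

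Theorem~\ref{th:friable} falls short of the full conjecture, and \eqref{eq:conj} is not proved here for $\alpha \leq 3/(4\sqrt e)$. The factor $3/4$ comes from the restriction $P^4 \leq M$, which suggests the next question.

\begin{problem}
Is there a power saving in Theorem~\ref{th:bilinear} when $M$ is slightly smaller than $X$ and $P = X^{\theta}$ for some $\theta > 1/4$?
\end{problem}

We prove Theorem~\ref{th:bilinear} in Section~\ref{se:bilinear}. In Section~\ref{se:outline} we reduce Theorem~\ref{th:friable} to two propositions, whose proofs occupy Sections~\ref{se:weights} and~\ref{se:sigma}. The letters $p$ and $\ell$ always denote primes, and implied constants may depend on $f$ and $\psi$.

\section{Proof of Theorem~\ref{th:bilinear}}
\label{se:bilinear}
Let $\mathcal F(H)$ be the set of integral binary quadratic forms of discriminant $\Delta$, not necessarily primitive, whose coefficients are at most $H$ in absolute value. Let $\mathcal P$ be the set of primes $P < p \leq 2P$ with $(\frac{\Delta}{p}) = 1$, and put
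$$
\xi(n) = \sum_{p \in \mathcal P} \beta_p \Big( \mathbf 1_{p \mid n} - \frac{2}{p+1} \Big), \qquad S_Q(T) = \sum_{1 \leq t \leq T} \xi(Q(t,1)).
$$
The theorem will be deduced from a mean square estimate for $S_Q(T)$.

\begin{lem}
\label{le:variance}
Let $C \geq 1$ be fixed, and let $P, M, X$ be as in Theorem~\ref{th:bilinear}. For $1 \leq T \leq 4X$,
$$
\sum_{Q \in \mathcal F(CM)} |S_Q(T)|^2 \ll_C \Big( MT + \frac{MT^2}{P} + M^{3/4} P T^2 \Big) (\log X)^2.
$$
\end{lem}

Its proof rests on two further lemmas. Write $\Gamma = \mathrm{SL}_2(\Z)$, and let $\|\gamma\|^2$ be the sum of the squares of the entries of $\gamma$. Recall that there are $O(Z^2)$ matrices $\gamma \in \Gamma$ with $\|\gamma\| \leq Z$. The first lemma replaces forms by matrices.

\begin{lem}
\label{le:reduction}
There are forms $Q_1, \dotsc, Q_h$ of discriminant $\Delta$ and a constant $C_0 \geq 1$, depending only on $\Delta$, such that each $Q \in \mathcal F(H)$ equals $Q_j \circ \gamma$ for some $j$ and some $\gamma \in \Gamma$ with $\|\gamma\|^2 \leq C_0 H$. In particular $|\mathcal F(H)| \ll H$.
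\end{lem}
\begin{proof}
Let $Q$ have coefficients $a_1, a_2, a_3$. If $\Delta < 0$, put $G = 2|Q|$. If $\Delta > 0$, write $Q = L_1L_2$ with real linear forms whose coefficient vectors have the same length, and put $G = L_1^2+L_2^2$. The fourth power of this common length is $(a_1-a_3)^2+a_2^2$. In both cases $G$ is a positive definite form, its Gram matrix has determinant $|\Delta|$ and entries $O(H)$, and $G \geq 2|Q|$.

Since $\Delta$ is not a square, $G \geq 2$ on the non-zero integer vectors. By the reduction theory of definite forms there is $\tau \in \Gamma$ whose columns $v_1, v_2$ satisfy $G(v_1)G(v_2) \leq \frac43 |\Delta|$, and hence $G(v_1), G(v_2) \leq |\Delta|$. Therefore $G \circ \tau$ has bounded coefficients and determinant $|\Delta|$, so that $G(\tau v) \asymp |v|^2$ for $v \in \R^2$. It follows that $Q \circ \tau$ has bounded coefficients, and so it lies in a finite set. Finally $\gamma = \tau^{-1}$ satisfies $|\gamma v|^2 \ll G(v) \ll H|v|^2$.
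\end{proof}

Next we construct a weight on $\Gamma$. Let $d$ and $\mu$ be the hyperbolic distance and area on the upper half-plane $\Hb$, so that $\|\gamma\|^2 = 2\cosh d(i,\gamma i)$. Let $b_A(z,w)$ be the indicator function of the condition $\cosh d(z,w) \leq A$. For fixed $z$ this condition defines a disc of area $2\pi(A-1)$. We compose kernels by
$$
(k_1 * k_2)(z,w) = \int_{\Hb} k_1(z,\zeta) k_2(\zeta,w) \, d\mu(\zeta).
$$
Choose
$$
A = P^2, \qquad B = e^4 C_0 C M / P^4,
$$
and define
$$
k(\gamma) = (b_A * b_B * b_A)(i,\gamma i), \qquad \kappa(\gamma) = (b_A * b_A)(i,\gamma i).
$$
Both functions are non-negative, and $k$ is supported on $\|\gamma\|^2 \ll M$. Moreover
\begin{equation}
\label{eq:klower}
k(\gamma) \geq 1 \quad \text{whenever } \|\gamma\|^2 \leq C_0CM.
\end{equation}
Indeed, for such $\gamma$ we have $d(i,\gamma i) \leq \log(C_0CM) = 2(\log A - 1) + (\log B - 2)$. Hence two points $z_1, z_2$ cut the geodesic segment from $i$ to $\gamma i$ into pieces of lengths at most $\log A - 1$, $\log B - 2$ and $\log A - 1$. The integrand defining $k(\gamma)$ equals $1$ when its two variables lie in the discs of radius $1$ about $z_1$ and $z_2$, and these discs have area greater than $1$.

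If $\zeta_0$ is the midpoint of $z$ and $w$, then for every $\zeta \in \Hb$,
$$
\cosh d(\zeta,z) + \cosh d(\zeta,w) = 2 \cosh \big(\tfrac12 d(z,w)\big) \cosh d(\zeta,\zeta_0).
$$
We take $z = i$ and $w = \gamma i$, for which $2\cosh(\frac12 d(z,w)) \geq \|\gamma\|$. The integrand defining $\kappa(\gamma)$ is then supported on $\cosh d(\zeta,\zeta_0) \leq 2A/\|\gamma\|$. Consequently
\begin{equation}
\label{eq:kappa}
\kappa(\gamma) \ll \frac{A}{\|\gamma\|} \mathbf 1_{\|\gamma\| \leq 2A} \quad \text{and} \quad \sum_{\gamma \in \Gamma} \kappa(\gamma) \ll A^2.
\end{equation}

The second lemma counts matrices with the weight $k$.

\begin{lem}
\label{le:spectral}
Let $q \geq 1$ be square-free and let $\Omega = \prod_{p \mid q} \Pb^1(\F_p)$. For $x \in \Omega$ put $V(x) = \sum_{\gamma x = x} \kappa(\gamma)$. Then, for all $x, y \in \Omega$,
$$
\sum_{\substack{\gamma \in \Gamma \\ \gamma x = y}} k(\gamma) = \frac{K}{|\Omega|} + O\Big( B^{3/4} \big(V(x)+V(y)\big) \Big),
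$$
where $K = 48\pi^2 (A-1)^2(B-1)$ and the implied constant is absolute.
\end{lem}
\begin{proof}
Let $\mathcal D$ be a fundamental domain for $\Gamma$ in $\Hb$. Consider the functions on $\Hb \times \Omega$ that are invariant under the diagonal action of $\Gamma$, with inner product
$$
\langle F, G \rangle = \int_{\mathcal D} \sum_{\theta \in \Omega} F(z,\theta) \overline{G(z,\theta)} \, d\mu(z).
$$
The group $\Gamma$ acts transitively on $\Omega$, and the stabilizer of $(1:0)$ is $\Gamma_0(q)$. So restriction to $\theta = (1:0)$ identifies this Hilbert space with $L^2(\Gamma_0(q) \backslash \Hb)$. Let $\mathcal T$ be the integral operator with kernel $b_B$, acting on the variable $z$, and let
$$
F_x(z,\theta) = \sum_{\gamma :\, \gamma x = \theta} b_A(z,\gamma i).
$$
Unfolding gives $\langle G, F_y \rangle = 2\int_{\Hb} G(z,y) b_A(z,i) \, d\mu(z)$, and therefore
$$
\langle \mathcal T F_x, F_y \rangle = 2 \sum_{\gamma x = y} k(\gamma), \qquad \langle F_x, F_x \rangle = 2V(x), \qquad \langle 1, F_x \rangle = 4\pi(A-1).
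$$
Since $\mathcal T 1 = 2\pi(B-1)$ and $\langle 1,1 \rangle = \pi|\Omega|/3$, the projections of $F_x$ and $F_y$ on the constants contribute $2K/|\Omega|$ to $\langle \mathcal T F_x, F_y \rangle$.

It remains to show that $\mathcal T$ has norm $O(B^{3/4})$ on the orthogonal complement of the constants. By Selberg's theorem~\cite{Selberg}, the spectrum of the Laplacian on this complement lies in $[3/16,\infty)$. It therefore consists of numbers $s(1-s)$ with $1/2 \leq \operatorname{Re} s \leq 3/4$. In the spectral decomposition $\mathcal T$ acts as multiplication by
$$
h(s) = \int_{\Hb} b_B(i,z) (\operatorname{Im} z)^s \, d\mu(z);
$$
see~\cite[Chapters 1 and 7]{IwaniecSpectral}. On the support of the integrand we have $1/(2B) \leq \operatorname{Im} z \leq 2B$ and $|\operatorname{Re} z|^2 \leq 2B \operatorname{Im} z$. Hence
$$
h(s) \ll B^{1/2} \int_{1/(2B)}^{2B} (r^{-1} + r^{-3/4}) \, dr \ll B^{3/4},
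$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:variance}]
By Lemma~\ref{le:reduction} and \eqref{eq:klower} it suffices to bound $\sum_{\gamma} k(\gamma) |S_{Q_j \circ \gamma}(T)|^2$ for a fixed $j$. For $p \in \mathcal P$ the form $Q_j$ has exactly two zeros in $\Pb^1(\F_p)$. Let $Z_p$ be the set of these zeros, identify an integer $t$ with the point $(t:1)$, and put
$$
\eta_p(\gamma,t) = \mathbf 1_{\gamma t \in Z_p} - \frac{2}{p+1}.
$$
The sum to be bounded is then
\begin{equation}
\label{eq:expanded}
\sum_{p_1,p_2 \in \mathcal P} \beta_{p_1} \overline{\beta_{p_2}} \sum_{1 \leq t_1,t_2 \leq T} \sum_{\gamma \in \Gamma} k(\gamma) \eta_{p_1}(\gamma,t_1) \eta_{p_2}(\gamma,t_2).
\end{equation}

Consider first the terms with $p_1 = p_2 = p$. Fix $\gamma$ in the support of $k$, and let $N_p$ be the number of $1 \leq t \leq T$ with $\gamma t \in Z_p$. Then $N_p \leq 2(1+T/P)$. Each $(Q_j \circ \gamma)(t,1)$ is a non-zero integer of size $O(X^3)$, so $\sum_p N_p \ll T \log X$. It follows that
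$$
\sum_{p \in \mathcal P} \Big( N_p - \frac{2\lfloor T \rfloor}{p+1} \Big)^2 \ll \Big(T + \frac{T^2}{P}\Big) \log X.
$$
Lemma~\ref{le:spectral} with $q = 1$ and \eqref{eq:kappa} give $\sum_\gamma k(\gamma) \ll A^2B \ll M$. So these terms contribute $O((MT+MT^2/P)\log X)$ to \eqref{eq:expanded}.

Now fix $t_1$ and $t_2$, and consider the terms with $p_1 \neq p_2$. Let $\phi_p(\gamma) = 1$ if $\gamma$, acting on $\Pb^1(\F_p)$, fixes at least one point of $\{t_1,t_2\} \cup Z_p$, and let $\phi_p(\gamma) = 0$ otherwise. We multiply out $\eta_{p_1}\eta_{p_2}$ and apply Lemma~\ref{le:spectral} to the four resulting sums, with $q = p_1p_2$, $p_1$, $p_2$ and $1$. In the first of them $x = (t_1,t_2)$, and $y$ runs over $Z_{p_1} \times Z_{p_2}$. Each of the four main terms is $\pm 4K/((p_1+1)(p_2+1))$, and they cancel. Hence
$$
\sum_{\gamma} k(\gamma) \eta_{p_1}(\gamma,t_1) \eta_{p_2}(\gamma,t_2) \ll B^{3/4} \sum_{\gamma} \kappa(\gamma) \Big(\phi_{p_1}(\gamma) + \frac1P\Big) \Big(\phi_{p_2}(\gamma) + \frac1P\Big).
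$$
The sum of this over $p_1$ and $p_2$ is
\begin{equation}
\label{eq:fixing}
\ll B^{3/4} \sum_{\gamma} \kappa(\gamma) \Big( 1 + \sum_{p \in \mathcal P} \phi_p(\gamma) \Big)^2.
\end{equation}

The fixed points of $\gamma = \left(\begin{smallmatrix} g_1 & g_2 \\ g_3 & g_4 \end{smallmatrix}\right)$ on a projective line are the zeros of the form
$$
\Phi_\gamma(x_1,x_2) = g_3x_1^2 + (g_4-g_1)x_1x_2 - g_2x_2^2.
$$
So $\phi_p(\gamma) = 1$ implies that $p$ divides the integer
$$
D(\gamma) = \Phi_\gamma(t_1,1) \, \Phi_\gamma(t_2,1) \operatorname{Res}(\Phi_\gamma,Q_j),
$$
where $\operatorname{Res}$ is the resultant of two binary quadratic forms. On the support of $\kappa$ we have $|D(\gamma)| \leq X^{O(1)}$. By \eqref{eq:kappa}, the matrices with $D(\gamma) \neq 0$ therefore contribute $O(B^{3/4}A^2(\log X)^2)$ to \eqref{eq:fixing}.

We claim that for each value of $g_3$ at most six matrices have $D(\gamma) = 0$. If $\Phi_\gamma(t,1) = 0$ for an integer $t$, then $\gamma$ fixes the vector $(t,1)$ up to sign, and so
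$$
\gamma = \pm \begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix} + g_3 \begin{pmatrix} t & -t^2 \\ 1 & -t \end{pmatrix}.
$$
If the resultant vanishes, then $\Phi_\gamma$ is a rational multiple of $Q_j$, because $Q_j$ is irreducible over $\Q$. As $Q_j(1,0) \neq 0$, the entry $g_3$ determines $g_2$ and $g_4-g_1$. The equation $\det \gamma = 1$ then leaves at most two choices, and the claim follows.

There are thus $O(Z)$ matrices with $D(\gamma) = 0$ and $\|\gamma\| \leq Z$. By \eqref{eq:kappa} and the trivial bound $\sum_p \phi_p(\gamma) \ll P$, they contribute $O(B^{3/4} P^2 A \log X)$ to \eqref{eq:fixing}. Since $A = P^2$ and $B \ll M/P^4$, we conclude that \eqref{eq:fixing} is $O(M^{3/4}P(\log X)^2)$, uniformly in $t_1$ and $t_2$. Summing over $t_1$ and $t_2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bilinear}]
A prime $p \in (P,2P]$ does not divide $2a\Delta$. If $p \notin \mathcal P$, then $f$ has no root modulo $p$ and $R(mp) = 0$. So only $p \in \mathcal P$ need be considered. For such $p$ we have $\rho(mp) = 2\rho(m)$ if $p \nmid m$, and $\rho(mp) = \rho(m)$ if $p \mid m$.

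Let $M/2 < m \leq M$, and let $0 \leq \nu < m$ be a root of $f$ modulo $m$. Then $f(\nu+tm) = m\,Q_{m,\nu}(t,1)$, where
$$
Q_{m,\nu}(x_1,x_2) = am\,x_1^2 + (2a\nu+b)\,x_1x_2 + \frac{f(\nu)}{m}\,x_2^2.
$$
These forms are distinct, and they lie in $\mathcal F(CM)$ for a constant $C$ depending on $f$. In particular there are $O(M)$ pairs $(m,\nu)$. Put
$$
E(m,\nu) = \sum_{t \in \Z} \psi\Big(\frac{\nu+tm}{X}\Big) \xi(Q_{m,\nu}(t,1)).
$$
We have $\sum_t \psi((\nu+tm)/X) = \psi_0X/m + O(1)$, and $m$ has $O(\log X)$ prime factors. Therefore
$$
\sum_{p \in \mathcal P} \beta_p R(mp) = \sum_{\nu} E(m,\nu) + O\bigg( \rho(m) \Big( 1 + \frac{X\log X}{MP} \Big) \bigg).
$$
The error terms add up to $O(M + X(\log X)/P)$, which is acceptable.

Only $1 \leq t \leq T := 4X/M$ contribute to $E(m,\nu)$, and partial summation gives
$$
E(m,\nu) \ll \frac1T \sum_{1 \leq \tau \leq T} |S_{Q_{m,\nu}}(\tau)|.
$$
By the Cauchy--Schwarz inequality and Lemma~\ref{le:variance},
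$$
\sum_{m,\nu} |E(m,\nu)| \ll M^{1/2} \Big( MT + \frac{MT^2}{P} + M^{3/4}PT^2 \Big)^{1/2} \log X.
$$
Since $MT = 4X$, this is the stated bound.
\end{proof}

\section{Outline of the proof of Theorem~\ref{th:friable} (friable values)}
\label{se:outline}
We first normalize $f$. Changing its sign if necessary, we may take $a > 0$. Note that $c \neq 0$, and put $W = 2|ac\Delta|$. The polynomial
$$
\frac{f(|c|Wt)}{|c|} = a|c|W^2t^2 + bWt + \frac{c}{|c|}
$$
has discriminant $W^2\Delta$, and all its values are coprime to $W$. Theorem~\ref{th:friable} for this polynomial implies the theorem for $f$. In Sections~\ref{se:outline}--\ref{se:sigma} we may therefore assume that
\begin{equation}
\label{eq:normal}
a > 0 \quad \text{and} \quad (f(n), 2a\Delta) = 1 \text{ for all } n \in \Z.
\end{equation}
The next lemma records what we need to know about the multiplicative function $\rho$.

\begin{lem}
\label{le:rho}
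Assume \eqref{eq:normal}. Then
\begin{enumerate}[(i)]
\item \label{it:local} $\rho(2) = 0$, and $\rho(\ell^j) = \rho(\ell) \in \{0,2\}$ for every prime $\ell$ and every $j \geq 1$.
\item \label{it:mertens} There is a constant $c_f$ such that, as $y \to \infty$,
$$
\sum_{\ell \leq y} \frac{\rho(\ell)}{\ell} = \log\log y + c_f + o(1).
$$
\item \label{it:small} For all large $y$ we have $\sum_{s < y} \rho(s)/s \gg \log y$.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}[(i)]
\item If $\ell \mid 2a\Delta$, then $\rho(\ell) = 0$. For the other primes $\rho(\ell) = 1 + (\frac{\Delta}{\ell})$, and Hensel's lemma applies.
\item This follows from Mertens' theorem and the convergence of $\sum_\ell (\frac{\Delta}{\ell})/\ell$.
\item Give the weight $\rho(s)/s$ to each square-free $s$ with $P^+(s) \leq y^{1/3}$. By \eqref{it:mertens} the total weight is $\gg \log y$. The weighted mean of $\log s$ is at most $\sum_{\ell \leq y^{1/3}} 2(\log \ell)/\ell \leq \frac34 \log y$. So at least a quarter of the weight lies on $s < y$.
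\end{enumerate}
\end{proof}

We may suppose that $3/(4\sqrt e) < \alpha < 1/2$. Let $0 < \delta < 1/100$ be a constant, to be chosen in terms of $f$ and $\alpha$, and let $X$ be large in terms of $\delta$. The constants in terms written $O(\delta)$ do not depend on $\delta$. Set
$$
z = X^{\delta^2}, \qquad Y = X^{1/4-2\delta}, \qquad Y' = X^{1/4-10\delta}, \qquad U = X^{3/4+6\delta},
$$
so that $YY'U^2 = X^2$. By a \emph{splitting} of $n \in [X,2X]$ we mean a tuple $(s,p,p',u,v)$ of positive integers, with $p$ and $p'$ prime, such that
$$
f(n) = spp'uv, \qquad s < z, \qquad Y < p \leq Yz, \qquad Y' < p' \leq Y'z, \qquad P^-(uv) \geq z.
$$
In a splitting, $s$ is the part of $f(n)$ composed of primes below $z$, and $f(n)/s$ has at most $3/\delta^2$ prime factors counted with multiplicity. Hence
\begin{equation}
\label{eq:bounded}
\text{each } n \in [X,2X] \text{ has at most } 4^{3/\delta^2} \text{ splittings.}
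\end{equation}

For a set $\mathcal U$ of positive numbers, let $w_n(\mathcal U)$ be the number of splittings of $n$ with $u \in \mathcal U$. The definition of a splitting is symmetric in $u$ and $v$, so this is also the number of splittings with $v \in \mathcal U$. We further write
$$
\sigma(\mathcal U) = \sum_{\substack{u \in \mathcal U \cap \Z \\ P^-(u) \geq z}} \frac{\rho(u)}{u}.
$$
The sets that we need are
$$
I = (UX^{-\delta}, UX^{\delta}], \qquad J = (UX^{-\delta}z^{-4}, UX^{\delta}z^4], \qquad \mathcal B = \{u \in J \cap \Z : P^+(u) > X^{\alpha}\}.
$$

Theorem~\ref{th:bilinear} enters through the following evaluation of the mean of $w_n(\mathcal U)$.

\begin{prop}
\label{pr:weights}
There is a quantity $\mathfrak S \gg_{\delta} 1$, depending only on $f, \psi, \delta$ and $X$, such that uniformly for all sets $\mathcal U \subset J$,
$$
\sum_n \psi\Big(\frac nX\Big) w_n(\mathcal U) = (1+O(\delta)) \, \mathfrak S X \sigma(\mathcal U) + O_{\delta}(X^{1-\delta/9}).
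$$
\end{prop}

The second proposition compares $\sigma(\mathcal B)$ with $\sigma(I)$.

\begin{prop}
\label{pr:sigma}
We have $\sigma(I) \gg 1/\delta$ and
$$
\sigma(\mathcal B) \leq \Big( \log \frac{3}{4\alpha} + O(\delta) \Big) \sigma(I).
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:friable}]
Consider a splitting of $n \in [X,2X]$ with $u \in I$. We have $f(n) \asymp X^2 = YY'U^2$ and $YY' < spp' < YY'z^3$. Hence $UX^{-\delta}z^{-3} \ll v \ll UX^{\delta}$, and so $v \in J$. The numbers $s, p, p'$ are smaller than $X^{1/4} < X^\alpha$. Therefore $P^+(f(n)) \leq X^\alpha$ unless $u \in \mathcal B$ or $v \in \mathcal B$. It follows that
$$
w_n(I) \leq 2w_n(\mathcal B) \quad \text{whenever } P^+(f(n)) > X^{\alpha}.
$$
Together with \eqref{eq:bounded} this gives
$$
4^{3/\delta^2} \, \#\{X \leq n \leq 2X : P^+(f(n)) \leq X^{\alpha}\} \geq \sum_n \psi\Big(\frac nX\Big) \big( w_n(I) - 2w_n(\mathcal B) \big).
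$$
By Propositions~\ref{pr:weights} and~\ref{pr:sigma} the right-hand side is at least
$$
\Big( 1 - 2\log\frac{3}{4\alpha} - O(\delta) \Big) \mathfrak S X \sigma(I) - O_\delta(X^{1-\delta/9}).
$$
The hypothesis on $\alpha$ says exactly that $2\log(3/(4\alpha)) < 1$. So, once $\delta$ is fixed small enough, the last expression is $\gg_{f,\alpha} X$ for all large $X$.
\end{proof}

\section{Proof of Proposition~\ref{pr:weights}}
\label{se:weights}
The condition $P^-(v) \geq z$ will be detected by the fundamental lemma of the sieve, in the following form.

\begin{lem}
\label{le:fundamental}
There are real numbers $\lambda_d^{\pm}$ with $|\lambda_d^{\pm}| \leq 1$, supported on the square-free $d \leq X^{\delta}$ with $P^+(d) < z$, such that
$$
\sum_{d \mid v} \lambda_d^- \leq \mathbf 1_{P^-(v) \geq z} \leq \sum_{d \mid v} \lambda_d^+
$$
for all $v \geq 1$, and such that
$$
\sum_d \lambda_d^{\pm} g(d) = (1+O(\delta)) \prod_{\ell < z} (1-g(\ell))
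$$
uniformly for all multiplicative functions $g$ with $g(2) = 0$ and $0 \leq g(\ell) \leq 2/\ell$.
\end{lem}
\begin{proof}
Apply~\cite[Lemma 6.3]{IK} in dimension $2$, with level $X^\delta = z^{1/\delta}$. The relative error there is $O(e^{-1/\delta})$.
\end{proof}

In what follows $s, p, p'$ run over their ranges in the definition of a splitting, with $\rho(s) > 0$, and $u$ runs over the integers of $\mathcal U$ with $P^-(u) \geq z$. We apply Lemma~\ref{le:fundamental} to $v = f(n)/(spp'u)$. This shows that $\sum_n \psi(n/X) w_n(\mathcal U)$ lies between $\mathcal M^- + \mathcal E^-$ and $\mathcal M^+ + \mathcal E^+$, where
$$
\mathcal M^{\pm} = \psi_0 X \sum_{s,p,p',u,d} \lambda_d^{\pm} \frac{\rho(sdpp'u)}{sdpp'u}, \qquad \mathcal E^{\pm} = \sum_{s,p',u,d} \lambda_d^{\pm} \sum_{Y < p \leq Yz} R(sdp'u \cdot p).
$$

We begin with $\mathcal E^{\pm}$. Put $m = sdp'u$. Since $Y'U = X^{1-4\delta}$, we have
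$$
X^{1-6\delta} \leq X^{1-5\delta}z^{-4} \leq m \leq X^{1-2\delta}z^6 \leq X^{1-\delta}.
$$
By the divisor bound each $m$ arises in $X^{o(1)}$ ways. Also $(Yz)^4 \leq X^{1-7\delta}$. So we can cover the ranges of $m$ and $p$ by $O((\log X)^2)$ pairs of intervals $(M/2,M]$ and $(P,2P]$ with
$$
M/X \leq X^{-\delta}, \qquad P \geq Y, \qquad P^4/M \leq X^{-\delta}.
$$
Theorem~\ref{th:bilinear}, with $\beta_p = \mathbf 1_{p \leq Yz}$, now gives $\mathcal E^{\pm} \ll X^{1-\delta/8+o(1)} \ll_\delta X^{1-\delta/9}$.

We turn to $\mathcal M^{\pm}$. The prime factors of $sd$ are smaller than $z$, and those of $pp'u$ are at least $z$. Hence $\rho(sdpp'u) = \rho(sd)\rho(pp'u)$. By Lemma~\ref{le:rho}\eqref{it:local}, for square-free $d$,
$$
\frac{\rho(sd)}{sd} = \frac{\rho(s)}{s} \prod_{\ell \mid d} g_s(\ell), \qquad \text{where} \quad g_s(\ell) = \begin{cases} 1/\ell & \text{if } \ell \mid s, \\ \rho(\ell)/\ell & \text{if } \ell \nmid s. \end{cases}
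$$
Because $\rho(s) > 0$, we have $0 \leq g_s(\ell) \leq \rho(\ell)/\ell$ for every $\ell$. So Lemma~\ref{le:fundamental} applies to $g_s$, and
$$
\mathcal M^{\pm} = (1+O(\delta)) \, \psi_0 X \sum_{s} \frac{\rho(s)}{s} \prod_{\ell < z} (1-g_s(\ell)) \sum_{p,p',u} \frac{\rho(pp'u)}{pp'u}.
$$
The primes $p$ and $p'$ are distinct, as $Y'z < Y$. Thus $\rho(pp'u) = \rho(p)\rho(p')\rho(u)$ unless $p$ or $p'$ divides $u$. Using this formula for all terms introduces an error $O(X^{1+o(1)}/Y')$. We obtain the asymptotic formula of the proposition with
$$
\mathfrak S = \psi_0 \bigg( \sum_{Y < p \leq Yz} \frac{\rho(p)}{p} \bigg) \bigg( \sum_{Y' < p' \leq Y'z} \frac{\rho(p')}{p'} \bigg) \sum_{s} \frac{\rho(s)}{s} \prod_{\ell < z} (1-g_s(\ell)).
$$
By Lemma~\ref{le:rho}\eqref{it:mertens} the two sums over primes are $\gg \delta^2$, and the product is at least $\prod_{\ell < z}(1-\rho(\ell)/\ell) \gg 1/\log z$. Lemma~\ref{le:rho}\eqref{it:small} then shows that $\mathfrak S \gg \delta^4$. \qed

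\section{Proof of Proposition~\ref{pr:sigma}}
\label{se:sigma}
Let $\omega(t)$ be Buchstab's function. We use two classical facts, for which see~\cite[Chapter III.6]{Tenenbaum}. The first is that $\omega(t) = \omega_0 + O(1/t)$ for an absolute constant $\omega_0 > 0$. The second is that, for fixed $t_0$ and $z \to \infty$,
\begin{equation}
\label{eq:buchstab}
\#\{u \leq z^t : P^-(u) \geq z\} = (\omega(t)+o(1)) \frac{z^t}{\log z} \quad \text{uniformly for } 2 \leq t \leq t_0.
\end{equation}

\begin{lem}
\label{le:rough}
Fix $t_0 > 2$. As $z \to \infty$ we have, uniformly for $2 \leq t_1 < t_2 \leq t_0$,
$$
\sigma\big((z^{t_1},z^{t_2}]\big) = \int_{t_1}^{t_2} \omega(t) \, dt + o(1).
$$
\end{lem}
\begin{proof}
Let $\mu_z$ be the measure on $[1,t_0]$ with a mass $\rho(\ell)/\ell$ at $\log \ell/\log z$ for each prime $z \leq \ell \leq z^{t_0}$. We sort the integers $u$ by their number of prime factors. Products with a repeated prime contribute $O_{t_0}(1/z)$, and so
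$$
\sigma\big((z^{t_1},z^{t_2}]\big) = \sum_{1 \leq j \leq t_0} \frac{1}{j!} \, \mu_z^{*j}\big((t_1,t_2]\big) + o(1),
$$
where $\mu_z^{*j}$ is the $j$-fold additive convolution. By Lemma~\ref{le:rho}\eqref{it:mertens}, $\mu_z$ converges weakly to $dt/t$. The convolution powers of this limit have no atoms. Hence the right-hand side converges, uniformly in $t_1$ and $t_2$, to a limit that does not involve $\rho$. The same argument gives the same limit when $\rho$ is replaced by the constant function $1$. In that case \eqref{eq:buchstab} and partial summation identify the limit as $\int_{t_1}^{t_2} \omega(t)\,dt$.
\end{proof}

We use the lemma with $t_0 = 1/\delta^2$, and put $L = 2\omega_0/\delta$. The interval $I$ corresponds to $t_2-t_1 = 2/\delta$ and $t_1 \geq 3/(4\delta^2)$. Since $\omega$ is bounded below by a positive constant, we get
\begin{equation}
\label{eq:sigmaI}
\sigma(I) \gg 1/\delta \quad \text{and} \quad \sigma(I) = (1+O(\delta)) L.
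\end{equation}

Note that $J \subset (X^{3/4+4\delta}, X^{3/4+8\delta}]$. Each $u \in \mathcal B$ can be written as $\ell u'$ with $\ell > X^{\alpha}$ and $u' \in J/\ell$, and then $\rho(u) \leq \rho(\ell)\rho(u')$ by Lemma~\ref{le:rho}\eqref{it:local}. Therefore
$$
\sigma(\mathcal B) \leq \sum_{X^{\alpha} < \ell \leq X^{3/4+8\delta}} \frac{\rho(\ell)}{\ell} \, \sigma(J/\ell).
$$
If $\ell \leq X^{3/4}$, then $J/\ell$ corresponds to $t_2-t_1 = 2/\delta+8$ and $t_1 \geq 4/\delta$. So $\sigma(J/\ell) = (1+O(\delta))L$, uniformly in $\ell$. By Lemma~\ref{le:rho}\eqref{it:mertens} these primes contribute
$$
\Big( \log\frac{3}{4\alpha} + O(\delta) \Big) L.
$$
If $\ell > X^{3/4}$, then $J/\ell \subset (0,X^{8\delta}]$, and Lemma~\ref{le:rho}\eqref{it:local}--\eqref{it:mertens} give
$$
\sigma(J/\ell) \leq \prod_{z \leq p \leq X^{8\delta}} \Big( 1 + \frac{\rho(p)}{p-1} \Big) \ll \frac1\delta \ll L.
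$$
The sum of $\rho(\ell)/\ell$ over $X^{3/4} < \ell \leq X^{3/4+8\delta}$ is $O(\delta)$, so these primes contribute $O(\delta L)$. Adding the two ranges and comparing with \eqref{eq:sigmaI} proves the proposition. \qed

\section{Proof of Corollary~\ref{cor:arctan}}
\label{se:cor}
We use the classical reduction in $\Z[i]$, as in~\cite{Todd}. For $y \geq 2$ let $G_y$ be the subgroup of $\R$ generated by the numbers $\arctan(1/m)$ with $1 \leq m \leq y$. It contains $\pi/4$ and hence $2\pi$, so the condition $\arg \zeta \in G_y$ does not depend on the choice of the argument.

We claim that $\arg \varpi \in G_y$ for every Gaussian prime $\varpi$ lying over a prime $\ell \leq y$, and we argue by induction on $\ell$. If $\ell = 2$ or $\ell \equiv 3 \pmod 4$, then $\arg \varpi$ is a multiple of $\pi/4$. If $\ell \equiv 1 \pmod 4$, choose $1 \leq m < \ell/2$ with $\ell \mid m^2+1$. Then $m+i$ equals $\varpi\zeta$ or $\overline{\varpi}\zeta$ for a Gaussian integer $\zeta$ of norm $(m^2+1)/\ell < \ell$. By induction $\arg \zeta \in G_y$. Since $\arg(m+i) = \arctan(1/m) \in G_y$, the claim follows.

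Factoring $n+i$, we see that $\arctan(1/n) \in G_y$ whenever $P^+(n^2+1) \leq y$. The corollary now follows from Theorem~\ref{th:friable} with $f(t) = t^2+1$ and $\alpha = 0.455$. \qed

\end{document}
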